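\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title[The strength of Stone's Theorem]{Stone's Theorem, the Kunen inconsistency and the paracompactness of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\ST}{\textbf{ST}}
\newcommand{\BPIT}{\textbf{BPIT}}
\newcommand{\DC}{\textbf{DC}}
\newcommand{\KW}{\textbf{KW}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\keywords{paracompact, metacompact, metric space, Kunen inconsistency, J\'onsson function, Boolean Prime Ideal Theorem}
\subjclass[2020]{03E25, 03E35, 03E55, 54A35, 54D20, 54E35}

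\begin{abstract}
We show that Stone's Theorem (every metric space is paracompact) can replace the axiom of choice in several of its best known set theoretic applications. Over ZF it provides, for any set $A$, a rule which recovers most terms of each sequence in $A$ from the other terms, and it rules out Berkeley cardinals. With dependent choices it implies the Erd\H{o}s--Hajnal theorem on J\'onsson functions and Kunen's inconsistency theorem, and the paracompactness of $\ell_\infty$ alone yields a nonmeasurable set. We then build a model of dependent choices, the Boolean Prime Ideal Theorem and the Kinna--Wagner principle in which $\ell_\infty$, $C[0,1]^*$ and a Hilbert space all fail to be metacompact.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{open refinement} of an open cover $\mathcal{V}$ is an open cover each of whose members is included in a member of $\mathcal{V}$. A cover is \emph{point finite} when no point lies in infinitely many of its members, and \emph{locally finite} when every point has a neighborhood meeting only finitely many of them. A space is \emph{metacompact} (respectively \emph{paracompact}) when all of its open covers have point finite (respectively locally finite) open refinements. Paracompact spaces are metacompact.

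Three weak forms of choice will appear. These are the principle of dependent choices $\DC$, the Boolean Prime Ideal Theorem $\BPIT$ (every nontrivial Boolean algebra has an ultrafilter), and the Kinna--Wagner principle $\KW$ (every set injects into the power set of an ordinal). They are catalogued in \cite{HR}.

We write $\ST$ for the theorem of A. H. Stone that all metric spaces are paracompact \cite{St}. It is not provable in ZF + $\DC$, by work of Good, Tree and Watson \cite{GTW}, nor in ZF + $\BPIT$, by work of Corson \cite{C}. In set theory with atoms, Howard, Keremedis, Rubin and Stanley derived it from the axiom of multiple choice and showed that this implication does not reverse \cite{HKRS}. These results concern the principles which suffice for $\ST$, and they say little about what $\ST$ is itself able to prove. Moreover the counterexamples are assembled from atoms or generic sets adjoined for the purpose, so they do not tell us whether choice is needed for the spaces that occur in analysis. We address both points.

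A \emph{predictor} for a nonempty set $A$ is a function $g: A^{<\omega}\times A^{\omega}\rightarrow A$. It is \emph{correct at $k$} on a sequence $x\in A^{\omega}$ if
$$g(x\upharpoonright k, \langle x(k+1), x(k+2), \ldots\rangle) = x(k).$$
Under the axiom of choice, a choice of representatives for eventual equality gives a predictor with only finitely many errors on each sequence. This is the familiar infinite hat puzzle (see \cite{HT}).

For a set $H$ of ordinals let $[H]^{\omega}$ be the set of its subsets of order type $\omega$, which we identify with their increasing enumerations. A function $f: [\lambda]^{\omega}\rightarrow \lambda$ on an infinite well-ordered cardinal $\lambda$ is \emph{$\omega$-J\'onsson} if it maps $[H]^{\omega}$ onto $\lambda$ whenever $H\subseteq\lambda$ has cardinality $\lambda$. Erd\H{o}s and Hajnal proved in ZFC that such functions always exist \cite{EH}. Kunen used them to show that there is no nontrivial elementary embedding of $V_{\lambda+2}$ into itself, and hence no Reinhardt cardinal \cite{K}. The large cardinal axioms which contradict choice in this way, Berkeley cardinals among them, are studied in \cite{BKW}.

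\begin{theorem}\label{main} Assume ZF and that every metric space is metacompact, as is the case under $\ST$. Then
\begin{enumerate}
\item for every nonempty set $A$ and $\eta>0$ there is a predictor for $A$ whose errors on each $x\in A^{\omega}$ form a set of upper density at most $\eta$;
\item there is no Berkeley cardinal.
\end{enumerate}
If $\DC$ also holds then
\begin{enumerate}
\setcounter{enumi}{2}
\item every infinite well-ordered cardinal carries an $\omega$-J\'onsson function;
\item there is no nontrivial elementary embedding $j: V_{\lambda+2}\rightarrow V_{\lambda+2}$ for any ordinal $\lambda$, and in particular there is no Reinhardt cardinal.
\end{enumerate}
\end{theorem}

Schlutzenberg has shown that, relative to ZFC + $I_0$, such an embedding is consistent with ZF + $\DC$ \cite{Sc}. Granting the consistency of $I_0$, then, the topological hypothesis cannot be removed from (4). We do not know whether $\DC$ can be removed from (3) or (4).

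The second theorem concerns individual spaces, each with its norm metric. The Hilbert space $\mathcal{H}$ in the statement is defined explicitly in Subsection \ref{classical}.

\begin{theorem}\label{second} Let $Y$ be any of the spaces $\ell_\infty$, $C[0,1]^*$, $\mathcal{H}$.
\begin{enumerate}
\item It is provable in ZF + $\DC$ that if $Y$ is metacompact then some set of reals is not Lebesgue measurable and some set of reals lacks the Baire property.
\item If ZF is consistent then there is a model $\mathcal{N}$ of ZF + $\DC$ + $\BPIT$ + $\KW$ in which $Y$ is not metacompact. One model serves for all three spaces.
\end{enumerate}
\end{theorem}

The proof applies equally to any metric space containing an isometric copy of $Y$, such as $L_\infty[0,1]$ or the space of bounded operators on $\ell_2$. Part (2) strengthens the ZF theorems of \cite{GTW} and \cite{C} simultaneously. It cannot come from transferring a statement about $Y$ out of a permutation model, because in such a model the reals are well-orderable.

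We prove Theorem \ref{main} and Theorem \ref{second} (1) in Section \ref{consequences}. The use of chains of short steps against a point finite cover is taken from \cite{C}, and the passage from predictors to J\'onsson functions adapts an argument of Galvin and Prikry \cite{GP}. The model $\mathcal{N}$ is constructed in Section \ref{model}. It is an intersection model in the sense of \cite{LZ}, and the method for obtaining $\DC$ and $\BPIT$ in such models is due to Zapletal \cite{Z}, who used it to show that these principles do not yield a Vitali set. We apply it to a different forcing and prove a separation lemma which supplies $\KW$ as well.

\section{$\ST$ and its consequences}\label{consequences}

We work in ZF unless $\DC$ is mentioned. Put $\NN = \omega\setminus\{0\}$ and let $B(y,r)$ denote an open ball.

Let $(Y,d)$ be a metacompact metric space and $\varepsilon>0$. Refining the cover by balls of radius $\varepsilon/2$, we obtain a point finite open cover $\mathcal{O}$ whose members have diameter at most $\varepsilon$. For $y\in Y$ put
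$$\mathcal{O}_y = \{O\in\mathcal{O}\mid y\in O\}, \qquad W(y) = \bigcap \mathcal{O}_y.$$
The set $W(y)$ is open, so there is a least $m(y)\in\NN$ with $B(y, 1/m(y))\subseteq W(y)$. We will use metacompactness only through the following lemma.

\begin{lemma}\label{stable} With this notation:
\begin{enumerate}[(a)]
\item If $y\in \Lambda\subseteq B(y,1/m(y))$ then $\{O\in\mathcal{O}\mid \Lambda\subseteq O\} = \mathcal{O}_y$.
\item If $m(y_i) = m$ for all $i\leq l$ and $d(y_i,y_{i+1})<1/m$ for all $i<l$, then $d(y_0,y_l)\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof} Part (a) holds because $y\in \Lambda\subseteq W(y)$. In (b) we have $y_{i+1}\in W(y_i)$, so that $\mathcal{O}_{y_i}\subseteq\mathcal{O}_{y_{i+1}}$. Hence $y_l$ lies in every member of $\mathcal{O}_{y_0}$.
\end{proof}

\subsection{$\ST$ yields predictors}

Fix a set $A$ and an element $a_*\in A$. We need to assign an approximate center to each bounded set of words over $A$, and we cannot do so by picking one of its members. The usual circumcenter argument from Hilbert space avoids the choice.

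\begin{lemma}\label{center} There is a function assigning to each finite $I\subseteq\omega$ and nonempty $C\subseteq A^I$ a word $z_C\in A^I$, such that the following holds. If any two members of $C$ differ in at most $r$ places, then each member of $C$ differs from $z_C$ in at most $32r$ places.
\end{lemma}

\begin{proof} Give the finitely supported real functions on $I\times A$ the Euclidean norm, and for $y\in A^I$ let $\hat{y}$ be the indicator function of the graph of $y$. Put
$$R(v) = \sup_{y\in C}\|v-\hat{y}\|^2, \qquad R_0 = \inf_v R(v), \qquad Z = \{v\mid R(v)<R_0+\tfrac{1}{64}\}.$$
For $v,v'\in Z$ the parallelogram law gives
$$R_0\leq R(\tfrac{v+v'}{2})\leq \tfrac{1}{2}R(v)+\tfrac{1}{2}R(v')-\tfrac{1}{4}\|v-v'\|^2,$$
and therefore $\|v-v'\|<\frac{1}{4}$. If there is exactly one $a\in A$ such that $v(i,a)>\frac{1}{2}$ for some $v\in Z$, let $z_C(i)$ be this $a$. Otherwise let $z_C(i)=a_*$. This definition involves no choices.

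Let $r$ be as in the statement; we may assume it is an integer. Taking $v=\hat{y}$ for some $y\in C$ shows that $R_0\leq 2r$. Now fix $v\in Z$ and $y\in C$, and call $i\in I$ \emph{bad} if $\sum_{a}(v(i,a)-\hat{y}(i,a))^2>\frac{1}{16}$. The number of bad places is less than $16(2r+\frac{1}{64})$, so it is at most $32r$. If $i$ is not bad then $v(i,y(i))\geq\frac{3}{4}$, while for $a\neq y(i)$ we have $v(i,a)\leq\frac{1}{4}$ and hence $v'(i,a)<\frac{1}{2}$ for all $v'\in Z$. Thus $z_C(i)=y(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)] Divide $\omega$ into consecutive intervals $I_1, I_2,\ldots$ with $|I_n|=n$, and give $A^{\omega}$ the metric
$$d(x,y) = \sup_{n\in\NN}\frac{|\{k\in I_n\mid x(k)\neq y(k)\}|}{n}.$$
Take $\mathcal{O}$, $W$ and $m$ as above for this space and $\varepsilon=\eta/32$.

Suppose that $k\in I_n$ and that we are shown every term of $x$ other than $x(k)$. From these terms we can form the set
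$$\Lambda(x,k) = \{y\in A^{\omega}\mid y(l)=x(l)\text{ for all }l\neq k\}.$$
If no member of $\mathcal{O}$ includes $\Lambda(x,k)$, we predict $a_*$. Otherwise we let $W'$ be the intersection of the members of $\mathcal{O}$ which include $\Lambda(x,k)$, put $C=\{y\upharpoonright I_n\mid y\in W'\}$, and predict $z_C(k)$. This defines a predictor.

Fix $x$ and let $n>m(x)$. For each $k\in I_n$ the set $\Lambda(x,k)$ contains $x$ and has diameter at most $1/n$, so $W'=W(x)$ by Lemma \ref{stable} (a). The same set $C$ is therefore used at every $k\in I_n$. It contains $x\upharpoonright I_n$, and any two of its members differ in at most $\varepsilon n$ places. By Lemma \ref{center} there are at most $\eta n$ errors in $I_n$. As this holds for all large $n$, and $|I_n|/|I_1\cup\cdots\cup I_n|$ tends to $0$, the errors have upper density at most $\eta$.
\end{proof}

\subsection{$\ST$ yields Kunen's theorem}

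For the rest of Theorem \ref{main} we only need, for each nonzero ordinal, a predictor which is correct at least once on every sequence. Part (1) with $\eta=\frac{1}{2}$ provides one.

\begin{proof}[Proof of Theorem \ref{main} (2)] If $\delta$ is a Berkeley cardinal, then every transitive set containing $\delta$ admits an elementary embedding into itself with critical point below $\delta$. Let $g$ be a predictor for $\delta$ as above, and let $\theta$ be a limit ordinal with $\langle\delta,g\rangle\in V_\theta$. Following \cite{BKW}, put
$$b = \{\langle\langle\delta,g\rangle,v\rangle\mid v\in V_\theta\}, \qquad T=V_\theta\cup\{b\}.$$
The set $T$ is transitive, and $b$ is its only element which belongs to no element of $T$. Thus $b$, $\delta$ and $g$ are definable in $T$. We obtain an elementary $j:V_\theta\rightarrow V_\theta$ which fixes $\delta$ and $g$ and has critical point $\kappa_0<\delta$.

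Let $\kappa_{k+1}=j(\kappa_k)$ and $x=\langle\kappa_0,\kappa_1,\ldots\rangle\in\delta^{\omega}$. For every $s\in\kappa_0^{<\omega}$ we have $g(s,j(x))=j(g(s,x))\neq\kappa_0$. Applying $j$ to this statement $k$ times, we see that
$$g(s,\langle\kappa_{k+1},\kappa_{k+2},\ldots\rangle)\neq\kappa_k\quad\text{for every }s\in\kappa_k^{<\omega}.$$
Taking $s=x\upharpoonright k$ shows that $g$ is never correct on $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)] Let $g$ be a predictor for $\lambda$ as above, and call a subset of $\lambda$ \emph{full} if it has cardinality $\lambda$. We claim that there are $s\in\lambda^{<\omega}$ and a full set $H$ such that
$$H\subseteq\{g(s,y)\mid y\in[H']^{\omega}\}\quad\text{for every full }H'\subseteq H.$$
Suppose not. By $\DC$ there are full sets $\lambda=H_0\supseteq H_1\supseteq\cdots$ and ordinals $\alpha_k\in H_k$ such that
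$$g(\langle\alpha_0,\ldots,\alpha_{k-1}\rangle,y)\neq\alpha_k\quad\text{for all }y\in[H_{k+1}]^{\omega}.$$
By discarding an initial segment of $H_{k+1}$ at each step we can also arrange that $\alpha_k<\min H_{k+1}$. Then $\{\alpha_l\mid l>k\}\in[H_{k+1}]^{\omega}$ for every $k$, so $g$ is never correct on $\langle\alpha_0,\alpha_1,\ldots\rangle$. This contradiction proves the claim.

Let $\pi:\lambda\rightarrow H$ be the order isomorphism. Put $f(y)=\pi^{-1}(g(s,\pi[y]))$ when $g(s,\pi[y])\in H$, and $f(y)=0$ otherwise. By the claim, $f$ is $\omega$-J\'onsson.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)] Kunen's argument \cite{K} now needs no further choice, and we recall it. A nontrivial $j$ moves an ordinal, by induction on rank. Let $\kappa$ be the least ordinal moved. The ordinals $\kappa,j(\kappa),j(j(\kappa)),\ldots$ are cardinals below $\lambda$ and their supremum is fixed by $j$. After restricting $j$ we may assume that this supremum is $\lambda$.

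Let $f$ be an $\omega$-J\'onsson function on $\lambda$, coded by the element $\{\{f(y)\}\times y\mid y\in[\lambda]^{\omega}\}$ of $V_{\lambda+2}$. By elementarity $j(f)$ is also $\omega$-J\'onsson. The set $j[\lambda]$ is full, so $j(f)(y)=\kappa$ for some $y\in[j[\lambda]]^{\omega}$. But $y=j[x]=j(x)$ for some $x\in[\lambda]^{\omega}$. Hence $\kappa=j(f(x))$, although $\kappa$ is not in the range of $j$.
\end{proof}

\subsection{Metacompactness of $\ell_\infty$ yields irregular sets}\label{classical}

In this subsection we assume $\DC$. For $n\in\NN$ let $X_n$ be the set of functions from $n$ to $n$, with the metric
$$d_n(a,b)=\frac{|\{i<n\mid a(i)\neq b(i)\}|}{n}.$$
The \emph{weight} of a set $A\subseteq X_n$ is $w(A)=|A|/n^{n-1}$, so that $w(X_n)=n$. Let $X=\prod_{n\in\NN}X_n$. For $x\in X$ and $a\in X_n$ we write $x^{n,a}$ for the result of replacing $x(n)$ by $a$.

\begin{definition} A function $\chi:X\rightarrow\omega$ is a \emph{sparse coloring} if for all $x\in X$ and all $m<n$ the set $\{a\in X_n\mid\chi(x^{n,a})=m\}$ has weight at most $2$.
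\end{definition}

For each space $(Y,d)$ of Theorem \ref{second} we give a map $\phi:X\rightarrow Y$ and a continuous strictly increasing function $\rho$ on $[0,1]$, with $\rho(0)=0$, such that
\begin{equation}\label{lines}
d(\phi(x^{n,a}),\phi(x^{n,b}))=\rho(d_n(a,b))\quad\text{for all }x\in X,\ n\in\NN\text{ and }a,b\in X_n.
\end{equation}

\begin{itemize}
\item For $\ell_\infty$, index the coordinates by the pairs $(n,b)$ with $b\in X_n$, and put $\phi(x)(n,b)=d_n(x(n),b)$. Here $\rho(t)=t$.

\item For $C[0,1]^*$, identify $\prod_{n\in\NN}(n\times n)$ with a Cantor set in $[0,1]$. Let $\mu_a$ be the uniform probability measure on the graph of $a\in X_n$, and let $\phi(x)$ be the product of the measures $\mu_{x(n)}$. We have $\|\mu_a-\mu_b\|=2d_n(a,b)$, and taking the product with a probability measure preserves the total variation norm. So $\rho(t)=2t$.

\item The number $1-d_n(a,b)$ is the inner product of the normalized indicator functions of the graphs of $a$ and $b$. Hence $\prod_{n\in\NN}(1-d_n(x(n),y(n)))$ is a positive semidefinite kernel on $X$, being a pointwise limit of finite products of such kernels. We define $\mathcal{H}$ to be the Hilbert space generated by unit vectors $\phi(x)$, $x\in X$, with these inner products. Here $\rho(t)=\sqrt{2t}$.
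\end{itemize}

\begin{proposition}\label{sparse} If one of these spaces is metacompact then there is a sparse coloring.
\end{proposition}

\begin{proof} Apply Lemma \ref{stable} to $Y$ with $\varepsilon=\rho(\frac{1}{2})$. Let $h:\NN\rightarrow\NN$ be a strictly increasing function such that $\rho(1/n)<1/m$ whenever $n>h(m)$, and put $\chi(x)=h(m(\phi(x)))$.

Fix $x\in X$, $m\in\NN$ and $n>h(m)$, and let $A=\{a\in X_n\mid\chi(x^{n,a})=h(m)\}$. Join two members of $A$ by an edge when they differ in exactly one place. By (\ref{lines}) and Lemma \ref{stable} (b), two members of the same component of this finite graph differ in at most $n/2$ places. Pick a vertex in each component, and count the pairs $(a,i)$ such that $a\in A$ agrees at $i$ with the vertex picked in its component.

There are at least $|A|n/2$ such pairs. On the other hand, if $(a,i)$ and $(a',i)$ are counted and $a,a'$ agree off $i$, then they lie in one component and so they also agree at $i$. There are therefore at most $n\cdot n^{n-1}$ pairs, and $w(A)\leq 2$.
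\end{proof}

\begin{proof}[Proof of Theorem \ref{second} (1)] Let $\chi$ be a sparse coloring and put $E_m=\chi^{-1}(m)$. Give $X$ the product topology and the product of the uniform probability measures.

If $E_m$ is measurable, then by Fubini's theorem its measure is at most $2n^{n-1}/n^n=2/n$ for every $n>m$, so it is null. As the sets $E_m$ cover $X$, one of them is not measurable.

If every $E_m$ has the Baire property, then some $E_m$ is comeager in a nonempty basic open set $N$. Take $n>\max(m,2)$ such that $N$ places no restriction on coordinate $n$. The finitely many permutations of $X_n$ act on that coordinate by homeomorphisms of $N$. Hence there is $x\in N$ with $x^{n,a}\in E_m$ for all $a\in X_n$. This is impossible, because $w(X_n)=n>2$.

Finally, mixed radix expansion gives a measure preserving homeomorphism between cocountable subsets of $X$ and $[0,1]$, which carries both conclusions to sets of reals.
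\end{proof}

\section{The model $\mathcal{N}$ and its properties}\label{model}

The ground model is $L$, and $\omega_2$ is computed there. Since the continuum hypothesis holds in $L$, we may fix in $L$ a Ramsey ultrafilter $U$ on $\omega$. Thus $U$ is nonprincipal and contains a homogeneous set for each partition of the pairs from $\omega$ into two classes.

A \emph{cell} is a pair $(\alpha,n)\in\omega_2\times\NN$. A condition in the forcing $\PP$ is a function $p$ such that
\begin{itemize}
\item $\dom(p)=u_p\times\NN$ for some nonempty countable $u_p\subseteq\omega_2$;
\item $p(\alpha,n)$ is a nonempty subset of $X_n$ for each $(\alpha,n)\in\dom(p)$; and
\item $\sup_n w(p(\alpha,n))=\infty$ for each $\alpha\in u_p$.
\end{itemize}
We let $q\leq p$ if $u_q\supseteq u_p$ and $q(e)\subseteq p(e)$ for all $e\in\dom(p)$. This is a countable support product of forcings with norms, of the general kind treated in \cite{RS} and \cite{SZ}. We prove everything that we need about it.

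For $n\in\omega$ let $\PP_n$ consist of the restrictions of conditions to the cells $(\alpha,l)$ with $l\geq n$, ordered in the same way. Any extension of the restriction of $p$ is the restriction of an extension of $p$. Consequently, if $G$ is $\PP$-generic over $L$, then the set $G_n$ of restrictions of members of $G$ is $\PP_n$-generic over $L$. Put
$$\mathcal{N}=\bigcap_{n\in\omega}L[G_n].$$

For $l\geq n$ the filter $G_l$ is defined from $G_n$ uniformly in $l$, so $\mathcal{N}$ is a definable class in each $L[G_n]$. The set of elements of $\mathcal{N}$ of rank below a given ordinal therefore belongs to every $L[G_n]$, and hence to $\mathcal{N}$. As $\mathcal{N}$ is also transitive and closed under the G\"odel operations, it is a model of ZF \cite[Theorem 13.9]{J}.

For $\alpha<\omega_2$ let $c_\alpha(n)$ be the unique element which lies in $p(\alpha,n)$ for every $p\in G$ with $\alpha\in u_p$. The terms of $c_\alpha$ from the $n$th onward can be read from $G_n$, so $c_\alpha\in\mathcal{N}$.

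\subsection{$\PP$ separates sequences along $U$}

We argue in $L$. For a finite $F\subseteq\dom(p)$ we write $q\leq_F p$ if $q\leq p$ and $q$ agrees with $p$ on $F$. We put $p(F)=\prod_{e\in F}p(e)$, and for $t\in p(F)$ we let $p[t]$ be the condition obtained by replacing $p(e)$ with $\{t(e)\}$ for each $e\in F$. The conditions $p[t]$ are predense below $p$. Two observations will be used.

\begin{enumerate}[(A)]
\item Suppose that $p'$ is obtained from $p$ by shrinking entries in $F$ only, and that $r\leq_F p'$. Let $q$ agree with $p$ on $F$ and with $r$ elsewhere. Then $q\leq_F p$, and the same shrinking turns $q$ into $r$.

\item If $p$ forces $\dot{z}$ to belong to a given ground model set, then there is $q\leq_F p$ such that every $q[t]$ with $t\in p(F)$ decides $\dot{z}$. To see this, treat the finitely many $t$ in turn and use (A).
\end{enumerate}

A \emph{frame} is a pair $(q,F)$ with $q\in\PP$ and $F\subseteq\dom(q)$ finite.

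\begin{lemma}\label{fusion} Let $\mathcal{A}$ be a set of frames and let $D_k\subseteq\PP$ for $k\in\omega$. Suppose that for all $(q,F)\in\mathcal{A}$, $\alpha\in u_q$ and $N\in\NN$ there is $Y\in U$ with the following property. For each $k\in Y$ there is $(q',F')\in\mathcal{A}$ such that
$$q'\leq_F q,\qquad q'\in D_k,\qquad F'\supseteq F,\qquad w(q'(\alpha,n))\geq N\text{ for some }(\alpha,n)\in F'.$$
Then for every $(q,F)\in\mathcal{A}$ there are $q^*\leq_F q$ and $Y^*\in U$ such that, for each $k\in Y^*$, $q^*$ extends a member of $D_k$.
\end{lemma}

\begin{proof} We define $(q_s,F_s)\in\mathcal{A}$, $\alpha_s\in u_{q_s}$ and $Y_s\in U$ for all finite increasing sequences $s$ from $\omega$, beginning with $(q_\emptyset,F_\emptyset)=(q,F)$. Given $(q_s,F_s)$ and $\alpha_s$, apply the hypothesis with $N=|s|+1$ to obtain $Y_s$. For $k\in Y_s$ let the frame at $s^\frown k$ be the one which the hypothesis provides, and for $k\notin Y_s$ leave the frame unchanged. As the sets $u_{q_s}$ are countable, standard bookkeeping selects the $\alpha_s$ so that, along any branch, each ordinal which enters some $u_{q_s}$ is selected infinitely often.

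Partition the pairs $k<l$ according to whether $l\in Y_s$ for all $s$ with entries at most $k$. For a given $k$ this condition holds for $U$-many $l$. So it holds for all pairs from a homogeneous set $Y^*\in U$, and we may take $Y^*\subseteq Y_\emptyset$. If $k_0<k_1<\cdots$ enumerates $Y^*$, then $k_i\in Y_{\langle k_0,\ldots,k_{i-1}\rangle}$ for every $i$.

Let $(q_i,F_i)$ be the frames along this branch. On $\bigcup_i\dom(q_i)$ let $q^*(e)$ be the eventual value of the decreasing sequence of nonempty finite sets $q_i(e)$. The entries in $F_i$ never change after stage $i$, so the bookkeeping ensures that the weights are unbounded at each $\alpha\in u_{q^*}$. Thus $q^*$ is a condition, $q^*\leq_F q$, and $q^*\leq q_{i+1}\in D_{k_i}$ for every $i$.
\end{proof}

\begin{lemma}\label{separation} Let $\Omega\in L$, and let $x,y:\omega\rightarrow\Omega$ be functions in $L[G]$ with $x(k)\neq y(k)$ for all $k$. Then there are $Y\in U$ and a sequence $\langle S(k)\mid k\in\omega\rangle\in L$ of subsets of $\Omega$ such that $x(k)\in S(k)$ and $y(k)\notin S(k)$ for all $k\in Y$.
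\end{lemma}

\begin{proof} Let $p$ force that $\dot{x},\dot{y}$ are as in the statement. All conditions in this proof extend $p$. Say that $r$ \emph{separates} $k$ if there is $S\subseteq\Omega$ in $L$ such that $r$ forces $\dot{x}(k)\in\check{S}$ and $\dot{y}(k)\notin\check{S}$. By genericity it is enough to find a condition which separates every element of some member of $U$.

For a frame $(q,F)$ put
$$T(q,F)=\{k\in\omega\mid\text{some }r\leq_F q\text{ separates }k\}.$$
If $q'\leq_F q$ then $T(q',F)\subseteq T(q,F)$. Call $(q,F)$ \emph{good} if $T(q',F)\in U$ for every $q'\leq_F q$. In that case each such $(q',F)$ is also good. A condition deciding $\dot{x}(k)$ and $\dot{y}(k)$ separates $k$, so $(p,\emptyset)$ is good.

\begin{claim} If $(q,F)$ is good, $\alpha\in u_q$ and $N\in\NN$, then there are $q'\leq_F q$ and a cell $e=(\alpha,n)\notin F$ such that $w(q'(e))\geq N$ and $(q',F\cup\{e\})$ is good.
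\end{claim}

Suppose that the claim fails for $q,F,\alpha,N$. We will apply Lemma \ref{fusion} to
$$\mathcal{A}=\{(r,H)\mid r\leq_F q\text{ and }H\supseteq F\},\qquad D_k=\{r\leq_F q\mid k\notin T(r,F)\}.$$
To verify its hypothesis, let $(r,H)\in\mathcal{A}$. Put $\sigma=|q(F)|$ and $\tau=|r(H\setminus F)|$, and pick a cell $e=(\alpha,n)\notin H$ with
$$w(r(e))\geq\tau4^{\sigma}N.$$
For $r'\leq_{H\cup\{e\}}r$, $t\in r(H\setminus F)$ and nonempty $A\subseteq r(e)$, let $r'[t,A]$ be $r'[t]$ with its entry at $e$ shrunk to $A$.

If $w(A)\geq N$, then by the failure of the claim $(r'[t,A],F\cup\{e\})$ is not good. So some $r''\leq_{F\cup\{e\}}r'[t,A]$ has $T(r'',F\cup\{e\})\notin U$. The entries of $r'[t,A]$ on $H\setminus F$ are singletons, and so $r''$ leaves these unchanged too. Treating the finitely many pairs $(t,A)$ in turn and using (A), we obtain $r_1\leq_{H\cup\{e\}}r$ such that
$$T(r_1[t,A],F\cup\{e\})\notin U\quad\text{for all }t\text{ and all }A\text{ with }w(A)\geq N.$$
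Let $Y\in U$ be the complement of the union of these finitely many sets, and fix $k\in Y$.

By (B) there is $r_2\leq_{H\cup\{e\}}r_1$ such that $r_2[t,\{a\}][s]$ decides $\dot{x}(k)$ and $\dot{y}(k)$ for all $t\in r(H\setminus F)$, $a\in r(e)$ and $s\in q(F)$. Let $P_{t,a}$ and $Q_{t,a}$ be the sets of values so given to $\dot{x}(k)$ and to $\dot{y}(k)$ as $s$ varies. Each has at most $\sigma$ elements. Put
$$E_t=\{a\in r(e)\mid P_{t,a}\cap Q_{t,a}=\emptyset\}.$$

Fix $t$, and let $S$ be a uniformly random subset of the finite set of all these values. For each $a\in E_t$, the probability that $S$ includes $P_{t,a}$ and misses $Q_{t,a}$ is at least $4^{-\sigma}$. Hence a single $S$ does this for all $a$ in some set $A\subseteq E_t$ with $w(A)\geq4^{-\sigma}w(E_t)$. If $w(A)\geq N$, then $r_2[t,A]\leq_{F\cup\{e\}}r_1[t,A]$ separates $k$, contrary to $k\in Y$. It follows that $w(E_t)<4^{\sigma}N$.

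By the choice of $e$, there is therefore some $a\in r(e)$ which lies in none of the $\tau$ sets $E_t$. Shrink the entry of $r_2$ at $e$ to $\{a\}$, obtaining $r_3\leq_H r$. We check that $r_3\in D_k$. Otherwise some $r_4\leq_F r_3$ separates $k$, say by means of $S$. Pick $t\in r_4(H\setminus F)$. For every $s\in q(F)=r_4(F)$ the condition $r_4[t][s]$ extends $r_2[t,\{a\}][s]$. So $S$ includes $P_{t,a}$ and misses $Q_{t,a}$, and this gives the contradiction $a\in E_t$.

Finally, for any $\beta\in u_r$ and $N'\in\NN$, we can add to $H$ a cell $(\beta,n')$ at which $r_3$ has weight at least $N'$. This verifies the hypothesis of Lemma \ref{fusion}. That lemma gives $q^*\leq_F q$ and $Y^*\in U$ with $Y^*\cap T(q^*,F)=\emptyset$, which is impossible as $(q,F)$ is good. The claim is proved.

Now let $\mathcal{A}$ be the set of good frames and let $D_k$ be the set of conditions which separate $k$. Suppose that $(q,F)$ is good, $\alpha\in u_q$ and $N\in\NN$. For each $k$ in the set $T(q,F)\in U$ we may take $r\leq_F q$ separating $k$, and then apply the claim to the good frame $(r,F)$. So the hypothesis of Lemma \ref{fusion} holds again. Applied to $(p,\emptyset)$, that lemma gives the required condition.
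\end{proof}

In particular, $U$ generates an ultrafilter $\overline{U}$ in $L[G]$. Indeed, given $Z\subseteq\omega$ in $L[G]$, apply Lemma \ref{separation} to the indicator functions $x$ of $Z$ and $y$ of $\omega\setminus Z$. Then $Y\cap Z=\{k\in Y\mid 1\in S(k)\}$ belongs to $L$, and so one of $Y\cap Z$ and $Y\setminus Z$ belongs to $U$.

\subsection{$\DC$, $\BPIT$ and $\KW$ hold in $\mathcal{N}$}

The arguments for $\DC$ and $\BPIT$ are those of \cite[Section 2]{Z}, repeated for the reader's convenience. For $z\in L[G_n]$ let $\nu_n(z)$ be the $<_L$-least $\PP_n$-name which $G_n$ evaluates to $z$. Let $<_n$ be the well-ordering of $L[G_n]$ which compares these names. For $l\geq n$, both $\nu_l$ and $<_l$ are definable in $L[G_n]$ uniformly in $l$.

For $\DC$, let $R\in\mathcal{N}$ be a relation on a nonempty set $Z\in\mathcal{N}$ such that every element has an $R$-successor. Take $z_0\in Z$, and let $z_{n+1}$ be the $<_{n+1}$-least $R$-successor of $z_n$. The sequence $\langle z_l\mid l\geq n\rangle$ is definable in $L[G_n]$ from $z_n$, and the finitely many earlier terms lie in $\mathcal{N}$. So the whole sequence belongs to every $L[G_n]$.

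For $\BPIT$, let $\mathbb{B}\in\mathcal{N}$ be a nontrivial Boolean algebra. Let $\mathcal{F}_n$ be the $<_n$-least ultrafilter on $\mathbb{B}$ in $L[G_n]$, which is a model of ZFC. Since $\overline{U}$ is an ultrafilter, so is
$$\mathcal{F}=\{b\in\mathbb{B}\mid\{l\mid b\in\mathcal{F}_l\}\in\overline{U}\}.$$
For any $n$, an element $b$ lies in $\mathcal{F}$ if and only if there is $Y\in U$ such that $b\in\mathcal{F}_l$ for all $l\in Y\setminus n$. Hence $\mathcal{F}\in L[G_n]$ for all $n$.

For $\KW$, let $Z\in\mathcal{N}$. Take $\Omega\in L$ containing $\nu_l(z)$ for all $l\in\omega$ and $z\in Z$. Let $\Sigma$ be the set of $\omega$-sequences of subsets of $\Omega$, as computed in $L$, and define
$$\iota(z)=\{S\in\Sigma\mid\{l\mid\nu_l(z)\in S(l)\}\in\overline{U}\}.$$
As before, this definition can be stated in terms of $U$ and is unaffected by ignoring the $l<n$. So the function $\iota$ belongs to every $L[G_n]$. If $z\neq z'$ then $\nu_l(z)\neq\nu_l(z')$ for all $l$, and Lemma \ref{separation} provides an element of $\iota(z)\setminus\iota(z')$. Thus $\iota\in\mathcal{N}$ is an injection of $Z$ into the power set of $\Sigma$, and $\Sigma$ is well-orderable in $L\subseteq\mathcal{N}$.

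\subsection{$\ell_\infty$ is not metacompact in $\mathcal{N}$}

Proposition \ref{sparse} is a theorem of ZF + $\DC$ and so holds in $\mathcal{N}$. The next proposition therefore shows that none of $\ell_\infty$, $C[0,1]^*$ and $\mathcal{H}$, as computed in $\mathcal{N}$, is metacompact there. This will complete the proof of Theorem \ref{second}. The $\Delta$-system argument follows the pattern of \cite[Section 4]{Z}.

\begin{proposition} There is no sparse coloring in $\mathcal{N}$.
\end{proposition}

\begin{proof} Suppose for contradiction that $p$ forces $\dot{\chi}$ to be a sparse coloring in $\mathcal{N}$. Work in $L$. For each $\alpha<\omega_2$ take $p_\alpha\leq p$ and $m_\alpha\in\omega$ such that $\alpha\in u_{p_\alpha}$ and $p_\alpha$ forces $\dot{\chi}(\dot{c}_\alpha)=m_\alpha$. Then take $n_\alpha>m_\alpha$ with $w(p_\alpha(\alpha,n_\alpha))>2$. By the continuum hypothesis and the $\Delta$-system lemma, there is $J\subseteq\omega_2$ of cardinality $\omega_2$ such that for $\alpha\in J$
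\begin{itemize}
\item the numbers $m_\alpha$ and $n_\alpha$ have fixed values $m$ and $n$;
\item the sets $u_{p_\alpha}$ form a $\Delta$-system with root $u\supseteq u_p$, and $\alpha\notin u$; and
\item the restrictions of the $p_\alpha$ to $u\times\NN$ are all equal to one condition $\overline{p}\leq p$.
\end{itemize}

Since $\dot{\chi}$ is forced to lie in $L[G_{n+1}]$, there are $r\leq\overline{p}$ and a $\PP_{n+1}$-name $\dot{\psi}$ such that $r$ forces $\dot{\chi}$ to be the evaluation of $\dot{\psi}$ by $G_{n+1}$. The set $u_r$ is countable, so there is $\alpha\in J$ with $u_{p_\alpha}\cap u_r=u$. Let $q$ agree with $r$ on $u_r\times\NN$ and with $p_\alpha$ on $(u_{p_\alpha}\setminus u)\times\NN$. Then $q$ extends both $r$ and $p_\alpha$, and the set $A=q(\alpha,n)$ has weight greater than $2$.

Let $G$ be generic with $q\in G$, and let $\chi$ be the evaluation of $\dot{\chi}$. For $a\in A$, the permutation of $X_n$ which exchanges $a$ and $c_\alpha(n)$ acts on the entries at the cell $(\alpha,n)$. This action is an automorphism of $\PP$ which lies in $L$ and fixes $q$. It carries $G$ to a generic filter $G'$ such that $q\in G'$ and $G'_{n+1}=G_{n+1}$.

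As $r\in G'$, the evaluation of $\dot{\chi}$ by $G'$ is again $\chi$. The evaluation of $\dot{c}_\alpha$ by $G'$ is $c_\alpha^{n,a}$. As $p_\alpha\in G'$, we conclude that $\chi(c_\alpha^{n,a})=m$. This holds for every $a\in A$, while $c_\alpha\in\mathcal{N}$, $m<n$ and $w(A)>2$. So $\chi$ is not sparse, a contradiction.
\end{proof}

\end{document}
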